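\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm,enumitem}

\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]

\newcommand{\bi}{\mathbf{i}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}

\title{Continuation of Bound States in the Continuum\\
through One Real Scalar Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the Helmholtz equation in a lossless periodic structure near a simple bound state in the continuum (BIC). Lu and Zhou proved that, as the parameters vary, the BIC continues uniquely into a field of real frequency whose scattered and incident coefficients are related by a prescribed unitary matrix $\bm M$. The only condition is that $\bm S_0-\bm M$ be invertible, where $\bm S_0$ is the scattering matrix at the BIC. We give a short, self-contained proof of the full theorem. Adding a source term with one unknown amplitude turns the problem into an invertible linear system. Testing this system with its own solution shows that the amplitude is real. Testing it with the BIC shows that the amplitude decreases with the frequency. The theorem then follows from the intermediate value theorem.
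\end{abstract}

\noindent\textbf{Keywords:} Bound states in the continuum, Helmholtz equation, Scattering matrix, Bordered operator

\section{Introduction}

A periodic dielectric structure can trap a wave at a frequency at which other waves are free to radiate. Such a bound state in the continuum (BIC) destroys the uniqueness of the diffraction problem \cite{BS94}, and nearby structures display the sharp resonances that make BICs useful in photonics \cite{Hsu16}.

The behavior of a BIC under perturbation has been approached in several ways. Zhen et al.\ \cite{Zhen14} related its persistence to a winding number of the far-field polarization. Yuan and Lu constructed perturbed BICs in symmetric structures by power series \cite{YL17}, and later proved that the series converge \cite{YL26}. Chesnel and Nazarov \cite{CN18} used an augmented scattering matrix to describe the rapid variation of scattering coefficients near a trapped mode.

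Lu and Zhou \cite{LZ26} based a degree theory for BICs on the following continuation theorem \cite[Theorem 4.1]{LZ26}. Let $\bm S_0$ be the scattering matrix at a simple BIC, and let $\bm M$ be unitary with $\det(\bm S_0-\bm M)\ne0$. For each nearby Bloch wavenumber and structure, there are exactly one nearby real frequency and one normalized field whose incident and scattered coefficients satisfy $\bm b=\bm M\bm a$, and both vary continuously. Their proof, the only one we know of, has four parts. The variational operator is continued analytically to complex frequencies. The implicit function theorem is applied in a Banach space, after separate proofs that the derivative is injective and surjective. An asymptotic comparison in Green's identity shows that the resulting frequency is real. Finally, an $H^1$-compactness argument for sequences of solutions extends uniqueness from a small ball to the whole space.

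Here the frequency $k$ is a real parameter throughout. We add to the equation a source $\tau u_*$, where $u_*$ is the BIC and the number $\tau$ is unknown. The enlarged system is \emph{linear}, and a short injectivity check shows that it is invertible. It defines a function $\tau$ of the parameters whose zeros give the desired fields. Two choices of test function show that $\tau$ is real and strictly decreasing in $k$, so it has exactly one zero near the BIC frequency. Analytic continuation and the Banach-space implicit function theorem are not needed. The last two parts of the original proof also disappear: the frequency is real by construction, and an invertible linear system has only one solution in the whole space.

The tools are classical. Bordering a singular operator is the Grushin, or Schur complement, method surveyed in \cite{SZ07}. The closest use of it that we know is due to Spence and Poulton \cite{SP05}, who compute photonic band structures by reducing a Hermitian nonlinear eigenvalue problem to a scalar equation. That a unitary relation between incoming and outgoing amplitudes acts as a self-adjoint boundary condition is familiar from quantum graphs \cite{KS00}. From \cite[Section 4]{LZ26} we keep the use of $\bm a$ as an unknown, the way $\bm S_0-\bm M$ enters the injectivity check, and the sign of the frequency derivative of the form. We reprove what we need, using only the trace, Sobolev and Rellich theorems, the Lax--Milgram lemma and basic Fredholm theory.

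Section~\ref{sec:form} fixes the setting, and Section~\ref{sec:var} recalls the standard variational formulation. The new argument is in Section~\ref{sec:main}, and Section~\ref{sec:concl} comments on its scope.

\section{Problem formulation and notation}\label{sec:form}

Let $\Omega_0:=(-\pi,\pi)\times(-d_0,d_0)$, with upper side $\Gamma_L$ and lower side $\Gamma_R$. The dielectric function $\epsilon(\bm x,\bm\delta)$ is $2\pi$-periodic in $x_1$, equals $1$ for $|x_2|\ge d_0$, and satisfies $0<\epsilon_{\min}\le\epsilon\le\epsilon_{\max}$. The parameter $\bm\delta$ ranges over an open set $W_1\subset\bR^{N_1}$, and we assume that $\bm\delta\mapsto\epsilon(\cdot,\bm\delta)$ is continuous into $L^2(\Omega_0)$. This is weaker than continuity into $L^\infty$ and allows material interfaces to move.

For a Bloch wavenumber $\beta\in\bR$ and a frequency $k>0$, let $Z_0:=\{m\in\bZ:|m+\beta|<k\}$ and $N_0:=\#Z_0$. Put $\phi_m(x_1):=e^{\bi mx_1}/\sqrt{2\pi}$ and
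\[
 \alpha_m:=\sqrt{k^2-(m+\beta)^2}\quad(m\in Z_0),\qquad
 \gamma_m:=\sqrt{(m+\beta)^2-k^2}\quad(m\notin Z_0).
\]
We write $X:=(\beta,\bm\delta)$ and define the open set
\[
 \Lambda:=\{(X,k)\in\bR\times W_1\times(0,\infty):\ Z_0\ne\emptyset,\ |m+\beta|\ne k\text{ for all }m\in\bZ\}.
\]
Allowing every real $\beta$ means that the edge of the Brillouin zone needs no special treatment. We work in one connected component of $\Lambda$, so that $Z_0$ is fixed. Open Euclidean balls are denoted by $B_r(\cdot)$.

A \emph{field} at $(X,k)\in\Lambda$ is a locally $H^1$ weak solution, $2\pi$-periodic in $x_1$, of
\begin{equation}\label{eq:helm}
 -(\nabla+\bi\bm\beta)\cdot(\nabla+\bi\bm\beta)u-k^2\epsilon u=0,\qquad\bm\beta:=(\beta,0),
\end{equation}
which for $t:=|x_2|-d_0>0$ has the form
\begin{equation}\label{eq:expan}
 u=\sum_{m\in Z_0}\alpha_m^{-1/2}\big(a_{\flat,m}e^{-\bi\alpha_mt}+b_{\flat,m}e^{\bi\alpha_mt}\big)\phi_m
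 +\sum_{m\notin Z_0}c_{\flat,m}e^{-\gamma_mt}\phi_m .
\end{equation}
Here $\flat=L$ above $\Omega_0$ and $\flat=R$ below it. The vectors $\bm a:=[a_{\flat,m}]$ and $\bm b:=[b_{\flat,m}]$ in $\bC^{2N_0}$ are the incident and scattered coefficient vectors.

\begin{definition}
A nonzero field is a \emph{BIC} if $\bm a=\bm b=\bm0$. A BIC is \emph{simple} if every BIC at the same point of $\Lambda$ is a multiple of it. For a unitary matrix $\bm M\in U(2N_0)$, a nonzero field is \emph{governed by $\bm M$} if $\bm b=\bm M\bm a$. The set of points $(X,k)$ that carry a field governed by $\bm M$ is denoted by $\lambda_{\bm M}$.
\end{definition}

\section{The truncated problem in $\Omega_0$}\label{sec:var}

The material of this section is standard (cf.\ \cite{BS94,LZ26}), and is included to keep the paper self-contained.

\subsection{Variational formulation}

Let $\bH$ be the space of functions in $H^1(\Omega_0)$ that are periodic in $x_1$, and let $\bH^*$ be its antidual. We write $(\cdot,\cdot)$ for the inner product of $L^2(\Omega_0)$, linear in the first argument, and for its extension to $\bH^*\times\bH$. The $L^2(\Omega_0)$ norm is $\|\cdot\|$. On $\bC^{2N_0}$ we use $\langle\cdot,\cdot\rangle$ and $|\cdot|$. By the trace theorem, the Fourier coefficients $u_{\flat,m}:=\int_{\Gamma_\flat}u\overline{\phi_m}\,dx_1$ satisfy
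\begin{equation}\label{eq:trace}
 \sum_{\flat}\sum_{m\in\bZ}(1+|m|)|u_{\flat,m}|^2\le C\|u\|_{\bH}^2 .
\end{equation}
Hence bounded operators $\cB(X,k):\bH\to\bH^*$ and $\cG(X,k):\bH\to\bC^{2N_0}$ are defined by
\begin{align}
 (\cB u,v)&:=\big((\nabla+\bi\bm\beta)u,(\nabla+\bi\bm\beta)v\big)-k^2(\epsilon u,v)
 +\sum_{\flat}\sum_{m\notin Z_0}\gamma_mu_{\flat,m}\overline{v_{\flat,m}},\label{eq:B}\\
 \cG u&:=[\alpha_m^{1/2}u_{\flat,m}]_{\flat\in\{L,R\},\,m\in Z_0}.\label{eq:G}
\end{align}
The form \eqref{eq:B} is Hermitian. The adjoint of $\cG$ is given by $(\cG^*\bm a,v)=\langle\bm a,\cG v\rangle$.

On $\Gamma_\flat$, the outward normal derivative of \eqref{eq:expan} has Fourier coefficients $\bi\alpha_m^{1/2}(b_{\flat,m}-a_{\flat,m})$ for $m\in Z_0$ and $-\gamma_mu_{\flat,m}$ for $m\notin Z_0$. Green's formula and the trace of \eqref{eq:expan} therefore show that every field satisfies
\begin{equation}\label{eq:var}
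 \cB u=\bi\cG^*(\bm b-\bm a),\qquad \cG u=\bm b+\bm a .
\end{equation}
Conversely, a solution of \eqref{eq:var} extends to a field by \eqref{eq:expan} with $c_{\flat,m}=u_{\flat,m}$. Indeed, the second equation matches the traces, and the first gives \eqref{eq:helm} in $\Omega_0$ and matches the normal derivatives. We identify fields with solutions of \eqref{eq:var}. Eliminating $\bm b=\cG u-\bm a$ gives
\begin{equation}\label{eq:sca}
 \cA u=-2\bi\cG^*\bm a,\qquad \cA:=\cB-\bi\cG^*\cG,
\end{equation}
which is the scattering problem exactly as posed in \cite[Section 3.2]{LZ26}.

\subsection{Properties of $\cB$ and $\cG$}

\begin{lemma}\label{lem:B}
The following hold.
\begin{enumerate}[label=(\roman*).]
\item $\cB$ is a Fredholm operator of index zero.
\item In operator norm, $\cB$ and $\cG$ are differentiable in $k$, and $\cB$, $\cG$, $\partial_k\cB$, $\partial_k\cG$ are continuous in $(X,k)$.
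\end{enumerate}
\end{lemma}

\begin{proof}
(i). Since $\gamma_m>0$, adding $((1+k^2\epsilon)u,v)$ to \eqref{eq:B} gives a coercive form, whose operator is invertible by the Lax--Milgram lemma. The added operator is compact by Rellich's theorem.

(ii). The operator $\cG$ involves finitely many smooth coefficients, and the first term of \eqref{eq:B} is a polynomial in $\beta$. For the second term, the embedding $\bH\subset L^4(\Omega_0)$ gives $|(fu,v)|\le C\|f\|\,\|u\|_{\bH}\|v\|_{\bH}$, so multiplication by $\epsilon$ is norm continuous in $\bm\delta$. For the third term, near any point of $\Lambda$ we have $\gamma_m\ge c(1+|m|)$ with $c>0$ independent of $m\notin Z_0$. Thus $\partial_k\gamma_m=-k/\gamma_m$, $\partial_\beta\gamma_m=(m+\beta)/\gamma_m$ and the second derivatives of $\gamma_m$ are bounded there uniformly in $m$. By Taylor's formula and \eqref{eq:trace}, the third term is $C^1$ in $(\beta,k)$ in operator norm.
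\end{proof}

\subsection{Scattering matrix}

For all $\bm a,\bm b\in\bC^{2N_0}$,
\begin{equation}\label{eq:flux}
 \operatorname{Im}\big(\bi\langle\bm b-\bm a,\bm b+\bm a\rangle\big)=|\bm b|^2-|\bm a|^2 .
\end{equation}
The next lemma serves only to define the scattering matrix that appears in the theorem.

\begin{lemma}\label{lem:S}
At each point of $\Lambda$ there is a unique matrix $\bm S$ such that $\bm b=\bm S\bm a$ for every field. This matrix is unitary.
\end{lemma}

\begin{proof}
If $\cA^*v=0$, then $|\cG v|^2=\operatorname{Im}(\cA^*v,v)=0$. So $\cG^*\bm a$ annihilates $\ker\cA^*$. Since $\cA$ is Fredholm by Lemma~\ref{lem:B}(i), problem \eqref{eq:sca} is solvable for every $\bm a$. Testing \eqref{eq:var} with $u$ and using \eqref{eq:flux} gives $|\bm b|=|\bm a|$. As the fields form a vector space, $\bm a\mapsto\bm b$ is a well-defined linear isometry.
\end{proof}

\section{Continuation of a simple BIC}\label{sec:main}

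Throughout this section, $u_*$ is a simple BIC at $(X_*,k_*)\in\Lambda$, $\bm S_0$ is the scattering matrix at that point, and $\bm M\in U(2N_0)$ satisfies $\det(\bm S_0-\bm M)\ne0$. By \eqref{eq:var},
\begin{equation}\label{eq:bic}
 (\cB(X_*,k_*)v,u_*)=0\quad\text{for all }v\in\bH,\qquad
 \cG(X,k)u_*=\bm0\quad\text{for all }(X,k).
\end{equation}
The first relation holds because $\cB(X_*,k_*)$ is Hermitian and annihilates $u_*$. The second holds because $(u_*)_{\flat,m}=0$ for $m\in Z_0$.

Define the linear operator $\cK(X,k):\bH\times\bC^{2N_0}\times\bC\to\bH^*\times\bC^{2N_0}\times\bC$ by
\begin{equation}\label{eq:K}
 \cK(u,\bm a,\tau):=
 \begin{bmatrix}
  \cB u-\bi\cG^*(\bm M\bm a-\bm a)-\tau u_*\\
  \cG u-(\bm M\bm a+\bm a)\\
  (u,u_*)
 \end{bmatrix}.
\end{equation}
When $\tau=0$, the first two rows vanish exactly when $u$ is a field with coefficient vectors $\bm a$ and $\bm b=\bm M\bm a$. Whenever the first row vanishes, testing it with $u_*$ and using $\cG u_*=\bm0$ gives
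\begin{equation}\label{eq:test}
 \tau\|u_*\|^2=(\cB u,u_*).
\end{equation}

\begin{lemma}\label{lem:K}
The operator $\cK(X,k)$ is invertible for all $(X,k)$ near $(X_*,k_*)$.
\end{lemma}

\begin{proof}
Suppose that $\cK(u,\bm a,\tau)=0$ at $(X_*,k_*)$. By \eqref{eq:test} and \eqref{eq:bic}, $\tau=0$. So $u$ is a field with $\bm S_0\bm a=\bm b=\bm M\bm a$, which forces $\bm a=\bm b=\bm0$. By simplicity $u$ is a multiple of $u_*$, and the third row gives $u=0$. Thus $\cK(X_*,k_*)$ is injective. It differs from $\operatorname{diag}(\cB,\bm I,1)$ by an operator of finite rank, so it is Fredholm of index zero, and hence invertible. Invertibility persists nearby because $\cK$ is norm continuous.
\end{proof}

For $(X,k)$ near $(X_*,k_*)$ we may therefore set
\begin{equation}\label{eq:sol}
 (\widehat u,\widehat{\bm a},\widehat\tau)(X,k):=\cK(X,k)^{-1}\big(0,\bm0,\|u_*\|^2\big).
\end{equation}
These functions and their $k$-derivatives are continuous, by Lemma~\ref{lem:B}(ii) and the identity $\partial_k\cK^{-1}=-\cK^{-1}(\partial_k\cK)\cK^{-1}$. Since $(u_*,\bm0,0)$ solves the same system at $(X_*,k_*)$,
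\begin{equation}\label{eq:base}
 (\widehat u,\widehat{\bm a},\widehat\tau)(X_*,k_*)=(u_*,\bm0,0).
\end{equation}

\begin{lemma}\label{lem:tau}
The function $\widehat\tau$ is real-valued, and $\partial_k\widehat\tau(X_*,k_*)<0$.
\end{lemma}

\begin{proof}
Test the first row of the system with $\widehat u$ and substitute the other two rows:
\[
 \widehat\tau\,\|u_*\|^2=(\cB\widehat u,\widehat u)
 -\bi\langle\bm M\widehat{\bm a}-\widehat{\bm a},\,\bm M\widehat{\bm a}+\widehat{\bm a}\rangle .
\]
The first term on the right is real because $\cB$ is Hermitian. The second is real by \eqref{eq:flux}, because $\bm M$ is unitary.

Next, \eqref{eq:test} gives $\widehat\tau\,\|u_*\|^2=(\cB\widehat u,u_*)$. Differentiate this in $k$ at $(X_*,k_*)$. The term $(\cB\,\partial_k\widehat u,u_*)$ vanishes by \eqref{eq:bic}, which leaves
\[
 \|u_*\|^2\,\partial_k\widehat\tau=((\partial_k\cB)u_*,u_*)
 =-2k_*(\epsilon u_*,u_*)-\sum_\flat\sum_{m\notin Z_0}\frac{k_*}{\gamma_m}|(u_*)_{\flat,m}|^2<0.\qedhere
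\]
\end{proof}

We can now prove the theorem of Lu and Zhou \cite[Theorem 4.1]{LZ26}.

\begin{theorem}\label{thm:main}
Suppose that $u_*$ is a simple BIC at $(X_*,k_*)\in\Lambda$, where the scattering matrix is $\bm S_0$, and that $\bm M\in U(2N_0)$ satisfies $\det(\bm S_0-\bm M)\ne0$. Then there are $r_1,r_2>0$ with the following property. For each $X=(\beta,\bm\delta)\in B_{r_1}(X_*)$, exactly one triple
\[
 (k,u,\bm a)=(k(X),u(X),\bm a(X))\in(k_*-r_2,k_*+r_2)\times\bH\times\bC^{2N_0}
\]
satisfies
\begin{equation}\label{eq:claim}
 \left\{
 \begin{aligned}
  &(X,k)\in\lambda_{\bm M};\\
  &u\text{ solves \eqref{eq:sca} at }(X,k)\text{ with incident coefficient vector }\bm a;\\
  &u\text{ is governed by }\bm M,\text{ and }(u,u_*)=\|u_*\|^2 .
 \end{aligned}\right.
\end{equation}
This triple is continuous in $X$ and equals $(k_*,u_*,\bm0)$ at $X=X_*$.
\end{theorem}

\begin{proof}
By Lemmas~\ref{lem:K} and~\ref{lem:tau}, we can choose $r_1,r_2>0$ so that $B_{r_1}(X_*)\times[k_*-r_2,k_*+r_2]$ lies in $\Lambda$, and $\cK$ is invertible and $\partial_k\widehat\tau<0$ on this set. There, \eqref{eq:claim} says precisely that $\cK(u,\bm a,0)=(0,\bm0,\|u_*\|^2)$; note that the third row guarantees $u\ne0$. By \eqref{eq:sol}, this is equivalent to
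\begin{equation}\label{eq:scalar}
 \widehat\tau(X,k)=0,\qquad u=\widehat u(X,k),\qquad\bm a=\widehat{\bm a}(X,k).
\end{equation}

It remains to solve the first equation. Since $\widehat\tau(X_*,\cdot)$ is strictly decreasing and vanishes at $k_*$, the inequalities
\[
 \widehat\tau(X,k_*-r_2)>0>\widehat\tau(X,k_*+r_2)
\]
hold at $X=X_*$. After decreasing $r_1$, they hold on $B_{r_1}(X_*)$. By the intermediate value theorem and strict monotonicity, $\widehat\tau(X,\cdot)$ has exactly one zero $k(X)$ in $(k_*-r_2,k_*+r_2)$. This proves existence and uniqueness.

If $k_-<k(X_0)<k_+$ lie in this interval, then $\widehat\tau(X,k_-)>0>\widehat\tau(X,k_+)$ holds at $X=X_0$, and hence for $X$ near $X_0$. For such $X$ we get $k_-<k(X)<k_+$. So $k(X)$ is continuous, and by \eqref{eq:scalar} so are $u(X)$ and $\bm a(X)$. Their values at $X_*$ are given by \eqref{eq:base}.
\end{proof}

The local description of $\lambda_{\bm M}$, which rests on the compactness argument in \cite[Lemma 4.2 and Corollary 4.1]{LZ26}, is now immediate.

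\begin{corollary}
Inside $B_{r_1}(X_*)\times(k_*-r_2,k_*+r_2)$, the set $\lambda_{\bm M}$ is the graph of $k(X)$. Every field governed by $\bm M$ at $(X,k(X))$ is a multiple of $u(X)$.
\end{corollary}

\begin{proof}
If $u$ is governed by $\bm M$ at a point of this set, then $\cK(u,\bm a,0)=(0,\bm0,(u,u_*))$. As $\cK$ is injective and $u\ne0$, we have $(u,u_*)\ne0$. A multiple of $(u,\bm a)$ therefore satisfies \eqref{eq:claim}, and Theorem~\ref{thm:main} applies.
\end{proof}

\begin{remark}
If $\bm\delta\mapsto\epsilon(\cdot,\bm\delta)$ is $C^1$ into $L^2(\Omega_0)$, the proof of Lemma~\ref{lem:B}(ii) shows that $\cK$, and hence \eqref{eq:sol}, is $C^1$ in $(X,k)$. The implicit function theorem of calculus, applied to $\widehat\tau=0$, then shows that $k(X)$, $u(X)$ and $\bm a(X)$ are $C^1$. This is the regularity used in \cite[Section 6]{LZ26}.
\end{remark}

\section{Conclusion}\label{sec:concl}

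Near a simple BIC, the set $\lambda_{\bm M}$ is the zero set of a real function that decreases strictly with the frequency, and each value of this function comes from one linear solve. This gives the continuation theorem for any number of propagating orders and without symmetry assumptions. Because $\bm I\pm\bm M$ is never inverted, all admissible matrices $\bm M$ are treated at once.

The argument leaves open the case $\det(\bm S_0-\bm M)=0$ raised in \cite{LZ26}. In that case a field with incident vector in $\ker(\bm S_0-\bm M)\setminus\{\bm0\}$, made orthogonal to $u_*$ by adding a multiple of $u_*$, gives a nonzero element of $\ker\cK(X_*,k_*)$. A larger border would then be required.

\end{document}
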